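\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\newtheorem*{case1}{Case One}
\newtheorem*{case2}{Case Two}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}

\title{Weak pseudoradiality of CSC spaces is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sequentially compact, pseudoradial, weakly pseudoradial, finally property K, splitting number, Silver forcing}
\subjclass{03E17, 03E35, 54A20, 54A35, 54B10, 54D30}

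\begin{document}

\begin{abstract}
Barriga-Acosta and Dow proved that compact sequentially compact (CSC) spaces are weakly pseudoradial after forcing with a poset with finally property K over a model of GCH+$\square$. We remove $\square$ and weaken GCH to CH+SCH. We also strengthen the conclusion: in the extension, countable products of compact pseudoradial spaces are pseudoradial, and every CSC space is pseudoradial unless $\mathfrak b=\aleph_2$ and $\mathfrak s=\aleph_3$. In the other direction, we give a property K extension of a model of GCH+$\square$ in which $2^{\omega_2}$ is CSC but not weakly pseudoradial. This answers a question of Barriga-Acosta and Dow.
\end{abstract}

\maketitle

\section{Introduction}

All spaces are Hausdorff. A set $A\subseteq X$ is \emph{radially closed} if it contains the limit of every convergent sequence $\langle x_\alpha:\alpha<\kappa\rangle$ of its points, where $\kappa$ is any infinite regular cardinal. The least radially closed superset of a set is its \emph{radial closure}. The space $X$ is \emph{pseudoradial} if closure and radial closure agree on all subsets, and \emph{weakly pseudoradial} if they agree on countable subsets. For compact spaces either property implies sequential compactness, and this paper concerns the converse. We abbreviate ``compact and sequentially compact'' to CSC. As usual, $\mathfrak b$ is the bounding number and $\mathfrak s$ is the splitting number. The cube $2^\kappa$ is CSC exactly when $\kappa<\mathfrak s$.

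Juh\'asz and Szentmikl\'ossy \cite{JS} showed that (i) CSC spaces are pseudoradial if $\mathfrak c\le\aleph_2$, and that (ii) $2^{\omega_2}$ is not pseudoradial if the club filter on $\omega_1$ has character $\aleph_2$. Under MA+$\mathfrak c=\aleph_3$ the hypothesis of (ii) yields a CSC space that is not pseudoradial, but this space is still weakly pseudoradial. Dow, Juh\'asz, Soukup and Szentmikl\'ossy \cite{DJSS} proved that (iii) CSC spaces are pseudoradial in all Cohen extensions of models of CH.

A poset has \emph{property K} if each of its uncountable subsets contains uncountably many pairwise compatible conditions. It has \emph{finally property K} if its quotient by any complete subposet is forced to have property K. Barriga-Acosta and Dow \cite{BD} proved that (iv) CSC spaces are weakly pseudoradial in every extension of a model of GCH+$\square$ by a poset with finally property K. They noted that $\mathfrak p=\mathfrak c$ gives the same conclusion, and they left the following problem.

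\begin{question}[{\cite[Question 2.1]{BD}}]\label{q:BD}
Can there be a CSC space that is not weakly pseudoradial?
\end{question}

We improve (iv) and answer this question. Say that a ccc poset $\PP$ has \emph{property K over submodels} if the following holds for all large regular $\theta$: whenever $\PP\in M\prec H(\theta)$, $M^\omega\subseteq M$ and $|M|=\aleph_1$, the quotient $\PP/(\PP\cap M)$ is forced to have property K. This follows from finally property K, and also from the $\omega_1$-finally property K of Dow and Hart \cite{DH}. The Cohen posets and the measure algebras are examples.

\begin{maintheorem}\label{main}
Let $\PP$ have property K over submodels. Assume \textup{CH}, and assume that $\nu^{\aleph_0}\le\nu^+$ for every infinite $\nu\le|\PP|$. If $G$ is $\PP$-generic, then in $V[G]$:
\begin{enumerate}
\item[(a)] every CSC space is weakly pseudoradial;
\item[(b)] either $\mathfrak s\le\aleph_2$, or else $\mathfrak b=\aleph_2$ and $\mathfrak s=\aleph_3$;
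\item[(c)] unless $\mathfrak b=\aleph_2$ and $\mathfrak s=\aleph_3$, every CSC space is pseudoradial;
\item[(d)] every countable product of compact pseudoradial spaces is pseudoradial.
\end{enumerate}
\end{maintheorem}

The arithmetic hypothesis follows from CH and the singular cardinal hypothesis SCH, and from CH alone when $|\PP|<\aleph_\omega$. Part (a) is proved in Section~\ref{s:main}, and the other parts in Section~\ref{s:split}. In \cite{BD} pseudoradiality was obtained under the extra assumption that $\mathfrak s\le\aleph_2$ in the extension. Part (b) says that this assumption is automatic, with at most one exceptional configuration.

The next theorem, proved in Section~\ref{s:example}, answers Question~\ref{q:BD}. It also shows that the word ``finally'' cannot be deleted from (iv).

\begin{theorem}\label{example}
If \textup{ZFC} is consistent, then there is a model of \textup{GCH+}$\square$ in which some poset with property K forces that $\mathfrak s=\mathfrak c=\aleph_3$ and that $2^{\omega_2}$ is CSC but not weakly pseudoradial.
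\end{theorem}

So the weak pseudoradiality of all CSC spaces is independent of ZFC. The value $\mathfrak c=\aleph_3$ is the least possible, by (i). The exponent $\omega_2$ is also the least possible, since $2^{\omega_1}$ is pseudoradial whenever it is sequentially compact.

Part (d) concerns the question of Gerlits and Nagy whether pseudoradiality is preserved by products of two compact spaces. It was shown in \cite{BD} that such a product is pseudoradial if it is weakly pseudoradial, provided that $2^{\omega_2}$ is not pseudoradial. This covers the case $\mathfrak s\le\aleph_2$. We need the next value of $\mathfrak s$ as well.

\begin{theorem}\label{product}
Assume $\mathfrak s\le\aleph_3$. If a countable product of compact pseudoradial spaces is weakly pseudoradial, then it is pseudoradial.
\end{theorem}

We have not been able to settle two points about Main Theorem~\ref{main}.

\begin{question}
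Does Main Theorem~\ref{main} hold for posets of all sizes under CH alone? Can the case $\mathfrak b=\aleph_2$, $\mathfrak s=\aleph_3$ occur in it?
\end{question}

If that case does occur over a model of GCH, then by (ii) the proviso in (c) is necessary.

\section{Preliminaries}

\subsection{Topology}

For an infinite cardinal $\lambda$, a \emph{$\lambda$-set} in a compact space is a non-empty intersection of at most $\lambda$ zero-sets. The two lemmas below are variants of results of Bella, Dow and Tironi \cite{BDT} and of \cite[Section 4]{BD}. We give short proofs that do not assume zero-dimensionality.

\begin{lemma}\label{pinet}
Let $X$ be CSC, let $\mathfrak s\le\lambda^+$, and let $K\subseteq X$ be a $\lambda$-set. There are $x\in K$ and $\lambda$-sets $H_n\subseteq K$, for $n\in\omega$, such that every neighborhood of $x$ contains some $H_n$.
\end{lemma}

\begin{proof}
Say that a pair $(Z^0,Z^1)$ of disjoint zero-sets \emph{cuts} $H$ if both of them meet $H$. We claim that every $\lambda$-set $H$ has a countable family $\mathcal H(H)$ of $\lambda$-subsets that are not all cut by one pair.

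Suppose that $H$ has no such family, and fix a splitting family $\{R_\xi:\xi<\mathfrak s\}$. For each $n$ we define a decreasing sequence $\langle H^\xi_n:\xi<\mathfrak s\rangle$ of $\lambda$-sets, starting with $H$ and taking intersections at limits. At stage $\xi$ choose a pair $(Z^0,Z^1)$ that cuts every $H^\xi_n$. Let $H^{\xi+1}_n$ be $H^\xi_n\cap Z^1$ if $n\in R_\xi$, and $H^\xi_n\cap Z^0$ otherwise. Finally pick $z_n\in\bigcap_{\xi<\mathfrak s}H_n^\xi$. If $R_\xi$ splits $L$, then $\langle z_n:n\in L\rangle$ does not converge. This contradicts sequential compactness and proves the claim.

Let $\mathcal H$ be the least family that contains $K$ and includes $\mathcal H(H)$ for each of its members $H$. It is countable. Given finitely many pairs, we can apply the claim once for each pair, descending from $K$, to reach a member of $\mathcal H$ that none of them cuts.

Suppose that each $x\in K$ has an open neighborhood $U_x$ containing no member of $\mathcal H$. Choose disjoint zero-sets $Z^0_x,Z^1_x$ such that $Z^0_x$ is a neighborhood of $x$ and $X\setminus U_x\subseteq Z^1_x$. Finitely many of the $Z^0_x$ cover $K$. Take $H\in\mathcal H$ cut by none of the corresponding pairs. For one of these pairs $H$ meets $Z^0_x$, so it misses $Z^1_x$. Then $H\subseteq U_x$, a contradiction.
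\end{proof}

\begin{lemma}\label{lambda}
Let $A$ be a dense, radially closed, proper subset of a CSC space $X$, and suppose that $A$ contains the closure of each of its countable subsets. Let $\lambda$ be least such that some $\lambda$-set misses $A$. Then $\lambda\ge\aleph_1$ and $\lambda^+<\mathfrak s$.
\end{lemma}

\begin{proof}
Let $K$ be a $\lambda$-set missing $A$. Suppose that $\cf\lambda=\omega$. Then $K$ is the intersection of a decreasing sequence of closed sets $K_n$ that meet $A$: use closed neighborhoods if $\lambda=\omega$, and the minimality of $\lambda$ otherwise. Pick $a_n\in K_n\cap A$. Any cluster point of this sequence is in $K\cap A$, which is impossible. So $\cf\lambda>\omega$.

Now suppose that $\mathfrak s\le\lambda^+$, and take $x$ and $H_n$ from Lemma~\ref{pinet}. Let $u$ be an ultrafilter on $\omega$ that contains $\{n:H_n\subseteq U\}$ for each neighborhood $U$ of $x$. By the minimality of $\lambda$, each $H_n$ is the intersection of a decreasing sequence $\langle H_{n,\alpha}:\alpha<\lambda\rangle$ of closed sets that meet $A$. Pick $a_{n,\alpha}\in H_{n,\alpha}\cap A$, and let $x_\alpha\in A$ be the $u$-limit of $\langle a_{n,\alpha}:n\in\omega\rangle$.

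Let $U\ni x$ be open. By compactness and $\cf\lambda>\omega$, for all large $\alpha$ we have $H_{n,\alpha}\subseteq U$ whenever $H_n\subseteq U$. For these $\alpha$ we get $x_\alpha\in\overline U$. So a cofinal subsequence of the $x_\alpha$, of length $\cf\lambda$, converges to $x\notin A$. This is a contradiction.
\end{proof}

In a weakly pseudoradial space, a radially closed set $A$ contains the closures of its countable subsets. Applying the lemma inside $\overline A$ recovers the following.

\begin{corollary}[\cite{BD}]\label{stwo}
If $\mathfrak s\le\aleph_2$, then weakly pseudoradial CSC spaces are pseudoradial.
\end{corollary}

\subsection{Elementary Submodels}\label{ss:models}

Assume CH. Let $\PP$ have property K over submodels, let $G$ be $\PP$-generic, and let $\theta$ be a sufficiently large regular cardinal. A \emph{closed model} is a set $N\in V$ such that, in $V$, we have $\PP\in N\prec H(\theta)$, $N^\omega\subseteq N$ and $|N|<\theta$. An infinite set $T\subseteq H(\theta)$ in $V$ with $|T|^{\aleph_0}<\theta$ is included in a closed model of size $|T|^{\aleph_0}$. This model can be taken inside any given closed model that includes $T$.

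We write $w[G]$ for the set of values of the $\PP$-names that belong to $w$. The following facts about a closed model $N$ are standard consequences of the ccc; compare \cite[Section 2]{DH}.
\begin{enumerate}
\item[(E1)] $G\in N[G]\prec H(\theta)^{V[G]}$ and $N[G]\cap V=N$.
\item[(E2)] Every countable subset of $N[G]$ in $V[G]$ is included in $w[G]$ for some countable $w\in N$. Moreover $w[G]\in N[G]$.
\item[(E3)] $\PP\cap N$ is a complete subposet of $\PP$, and $V[G\cap N]$ has the same subsets of $\omega$ as $N[G]$. If $|N|=\aleph_1$, then $V[G\cap N]$ satisfies CH.
\item[(E4)] If $u\subseteq\mathcal P(\omega)$ belongs to $N[G]$, then $u\cap N[G]\in V[G\cap N]$.
\end{enumerate}
For (E4), take a name $\dot u\in N$. Then $u\cap N[G]$ consists of the values of those nice names $\dot a\in N$ for which some member of $G\cap N$ forces $\dot a\in\dot u$.

\subsection{Silver Forcing}\label{ss:silver}

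Let $\QQ$ be the set of partial functions $q$ from $\omega_1$ to $2$ such that $C_q=\omega_1\setminus\dom q$ is a club, ordered by reverse inclusion. This poset is countably closed. A generic filter $H$ gives a function $y=\bigcup H\in2^{\omega_1}$ whose proper initial segments are in $V$. Two conditions that agree on their common domain are compatible, so $H=\{q\in\QQ:q\subseteq y\}$.

Forcings of this kind, and fusion guided by $\diamondsuit$, go back to Baumgartner \cite{Ba} and Kanamori \cite{Ka}. We need the following instance of their method.

\begin{lemma}\label{fusion}
Assume $\diamondsuit$, and let $E\in V[H]$ be unbounded in $\omega_1$. There are $q\in H$ and a set $T\subseteq\omega_1$ in $V$ such that above every countable ordinal there are $e_0<e_1<e_2$ in $E$ with
\[
[e_0,e_2)\subseteq\dom q,\qquad [e_0,e_1)\subseteq T,\qquad [e_1,e_2)\cap T=\emptyset .
\]
\end{lemma}

\begin{proof}
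Work in $V$. Fix $d_\alpha\in2^\alpha$, for $\alpha<\omega_1$, such that every member of $2^{\omega_1}$ extends $d_\alpha$ for stationarily many $\alpha$. Put $s_\alpha=d_\alpha{}^\frown0$. Let $p_0$ be any condition forcing that $\dot E$ is unbounded. It suffices to find $q\le p_0$ and $T$ for which $q$ forces the conclusion.

We build decreasing conditions $p_\alpha$ and a continuous increasing sequence of ordinals $\gamma_\alpha$, for $\alpha<\omega_1$, such that
\[
C_{p_\alpha}\cap(\gamma_\alpha+1)=\{\gamma_\xi:\xi\le\alpha\}.
\]
Start with $\gamma_0=\min C_{p_0}$, and take unions at limits. Call $\alpha$ \emph{active} if $\gamma_\alpha=\alpha$ and $p_\alpha\cup s_\alpha$ is a function. If $\alpha$ is not active, put $p_{\alpha+1}=p_\alpha$. If it is, choose $r_\alpha\le p_\alpha\cup s_\alpha$ and $\alpha<e^\alpha_0<e^\alpha_1<e^\alpha_2$ such that $r_\alpha$ forces $e^\alpha_0,e^\alpha_1,e^\alpha_2\in\dot E$ and $e^\alpha_2+1\subseteq\dom r_\alpha$. Then put
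\[
p_{\alpha+1}=p_\alpha\cup r_\alpha\res(\alpha,\omega_1),
\]
so that $p_{\alpha+1}\cup s_\alpha=r_\alpha$. In both cases let $\gamma_{\alpha+1}$ be the least element of $C_{p_{\alpha+1}}$ above $\gamma_\alpha$.

The union $q=\bigcup_\alpha p_\alpha$ is a condition, with $C_q=\{\gamma_\alpha:\alpha<\omega_1\}$. Let $T$ be the union of the intervals $[e^\alpha_0,e^\alpha_1)$ for active $\alpha$. Since $[e^\alpha_0,e^\alpha_2)\subseteq(\gamma_\alpha,\gamma_{\alpha+1})$, each chosen triple satisfies the three displayed requirements.

It remains to show that $q$ forces $r_\alpha\in H$ for unboundedly many active $\alpha$. Given $q'\le q$, extend $q'$ by zeros to $y'\in2^{\omega_1}$. There are arbitrarily large $\alpha\in C_{q'}$ with $\gamma_\alpha=\alpha$ and $y'\res\alpha=d_\alpha$. For these $\alpha$ we have $s_\alpha\subseteq y'$. Hence $\alpha$ is active, and $q'\cup s_\alpha$ is a condition extending both $q'$ and $r_\alpha$.
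\end{proof}

\begin{corollary}\label{Ly}
If $V=L$, then $\QQ$ preserves cofinalities, and $L[H]$ satisfies \textup{GCH+}$\square$.
\end{corollary}

\begin{proof}
Since $\QQ$ is countably closed and has size $\aleph_2$, only $\omega_2$ is in question. Suppose it is collapsed. Then a diagonal intersection gives a club $E\in L[H]$ such that $E\setminus C$ is bounded for every club $C\in L$. But Lemma~\ref{fusion} gives $q$ with $E\setminus C_q$ unbounded.

So cofinalities are preserved, and the square sequences of $L$ remain square sequences. GCH holds because $L[H]=L[y]$ is constructed from a subset of $\omega_1$.
\end{proof}

\section{The main result}\label{s:main}

We keep the setting of Subsection~\ref{ss:models}. As in \cite{BD}, we approach a point in the closure of a countable set through points attached to larger and larger submodels. In \cite{BD} the submodels form a Davies tree, whose construction uses $\square$. We shall see that each neighborhood of the point attached to a model is controlled by one countable element of that model. Any filtration of the model therefore gives a convergent sequence, and no tree is needed.

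For $\cW\subseteq\mathcal P(\omega)$, let $\Pi(\cW)$ be the family of infinite sets that are almost contained in every member of $\cW$. A set $b$ \emph{separates} two sets if it almost contains one of them and is almost disjoint from the other.

For $|N|=\aleph_1$ the next lemma is a form of \cite[Lemma 3.1]{BD}, and of the preservation of pre-Luzin gaps in \cite{DH}. Intersecting a large model with a small one is also an idea from \cite{BD}.

\begin{lemma}\label{key}
Let $N$ be a closed model and let $u\in N[G]$ be a free ultrafilter on $\omega$. For every $b\subseteq\omega$ in $V[G]$ there is a countable $\cW\subseteq u$, with $\cW\in N[G]$, such that $b$ separates no two members of $\Pi(\cW)\cap N[G]$.
\end{lemma}

\begin{proof}
Enlarging $\cW$ shrinks $\Pi(\cW)$. So by (E2) it suffices to find a countable $\cW\subseteq u\cap N[G]$ with the stated property.

\begin{case1} $|N|=\aleph_1$. \end{case1}

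Let $V'=V[G\cap N]$, so that $V[G]$ is an extension of $V'$ by a poset with property K. By (E3) and (E4), the set $u\cap N[G]$ is an ultrafilter in $V'$, and it has an enumeration $\{U_\xi:\xi<\omega_1\}$ there. Let $\dot b\in V'$ be a name for $b$ in the quotient.

If the conclusion fails, then some condition $p$ of the quotient forces that it fails for each family $\{U_\xi:\xi<\alpha\}$. Work in $V'$. For each $\alpha<\omega_1$, removing finite sets where necessary, choose $p_\alpha\le p$ and $a_\alpha,a'_\alpha\in\Pi(\{U_\xi:\xi<\alpha\})$ such that
\[
p_\alpha\Vdash a_\alpha\subseteq\dot b\ \text{ and }\ a'_\alpha\cap\dot b=\emptyset .
\]
Take an uncountable $I\subseteq\omega_1$ such that the $p_\alpha$, $\alpha\in I$, are pairwise compatible. Then $a_\alpha\cap a'_\beta=\emptyset$ for all $\alpha,\beta\in I$. So $c=\bigcup_{\alpha\in I}a_\alpha$ separates $a_\alpha$ and $a'_\alpha$ for every $\alpha\in I$. But $c\in V'$, so either $c$ or its complement is some $U_\xi$. That set almost contains both $a_\alpha$ and $a'_\alpha$ when $\alpha>\xi$, a contradiction.

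\begin{case2} $|N|>\aleph_1$. \end{case2}

Let $\dot u\in N$ be a name for $u$. Choose a closed model $M$ of size $\aleph_1$ whose elements include $N$, $\dot u$ and a name for $b$. Then $M_0=M\cap N$ is a closed model of size $\aleph_1$, and $u\in M_0[G]$. Case One, applied to $M_0$, gives a family $\cW\in M_0[G]\subseteq M[G]\cap N[G]$.

Suppose that two names in $N$ have values in $\Pi(\cW)$ that are separated by $b$. The parameters $N,G,\cW,b$ of this statement belong to $M[G]$. By (E1) there are two such names in $M[G]\cap N=M_0$. This contradicts the choice of $\cW$.
\end{proof}

For the rest of this section fix, in $V[G]$, a CSC space $X$, a sequence $\langle x_n:n\in\omega\rangle$ in $X$, and a free ultrafilter $u$ on $\omega$. Let $A$ be the radial closure of $\{x_n:n\in\omega\}$. Let $D$ be the family of infinite $a\subseteq\omega$ for which $\langle x_n:n\in a\rangle$ converges, and denote the limit by $x_a$.

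Fix names $\dot u,\dot D\in H(\theta)$ for $u$ and $D$, and call a closed model \emph{adequate} if it contains both. For adequate $N$ and countable $\cW\subseteq u\cap N[G]$, put
\[
F(N,\cW)=\cl\{x_a:a\in D\cap\Pi(\cW)\cap N[G]\}.
\]
This set increases with $N$ and decreases as $\cW$ grows.

\begin{lemma}\label{point}
For each adequate $N$, the sets $F(N,\cW)$ have exactly one common point $x(N)$. Every neighborhood of $x(N)$ contains one of these sets.
\end{lemma}

\begin{proof}
By sequential compactness, $D$ meets $\Pi(\cW)$ for every countable $\cW\subseteq u$. By (E1) and (E2), each $F(N,\cW)$ is therefore non-empty. These compact sets are directed downwards, so they have a common point.

Suppose that they have two, with disjoint open neighborhoods $U$ and $U'$, and let $b=\{n:x_n\in U\}$. For every $\cW$ there are $a,a'\in D\cap\Pi(\cW)\cap N[G]$ with $x_a\in U$ and $x_{a'}\in U'$. Then $b$ separates $a$ and $a'$, contrary to Lemma~\ref{key}. The last assertion follows by compactness.
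\end{proof}

Put $\mu=|\PP|+\aleph_0$. From now on assume that $\nu^{\aleph_0}\le\nu^+$ holds in $V$ for all infinite $\nu\le\mu$.

\begin{lemma}\label{induction}
If $N$ is adequate and $|N|\le\mu^+$, then $x(N)\in A$.
\end{lemma}

\begin{proof}
We use induction on $\lambda=|N|$. In $V$ we have $\lambda^{\aleph_0}=\lambda$, so $\kappa=\cf\lambda$ is uncountable. In $V$, write $N$ as an increasing union $\bigcup_{\alpha<\kappa}T_\alpha$ of infinite sets of size less than $\lambda$. We shall find points $z_\alpha\in A$ such that
\begin{equation}\label{tail}
\text{each $F(N,\cW)$ contains $z_\alpha$ for all large $\alpha<\kappa$.}
\end{equation}
By Lemma~\ref{point} the $z_\alpha$ then converge to $x(N)$, which finishes the proof.

\begin{case1} $\lambda=\aleph_1$. \end{case1}

Choose $a_\alpha\in D\cap\Pi(u\cap T_\alpha[G])\cap N[G]$, and put $z_\alpha=x_{a_\alpha}$. Every countable $\cW\subseteq u\cap N[G]$ is included in $T_\alpha[G]$ for all large $\alpha$. This gives \eqref{tail}.

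\begin{case2} $\lambda>\aleph_1$. \end{case2}

We first check that, in $V$, each $T_\alpha$ is an increasing union of infinite sets $T_{\alpha,n}$, $n\in\omega$, with $|T_{\alpha,n}|^{\aleph_0}<\lambda$. Let $\nu=|T_\alpha|\le\mu$. If $\nu^{\aleph_0}<\lambda$, take $T_{\alpha,n}=T_\alpha$. Otherwise $\nu^{\aleph_0}=\nu^+=\lambda$, and $\nu$ is uncountable. We have $\rho^{\aleph_0}\le\nu$ for all $\rho<\nu$, so $\nu^{\aleph_0}>\nu$ implies $\cf\nu=\omega$. In this case take the $T_{\alpha,n}$ of size less than $\nu$.

Consequently $T_\alpha$ is covered by an increasing sequence of adequate models $N_{\alpha,n}\subseteq N$, each of size less than $\lambda$. By the inductive hypothesis, $x(N_{\alpha,n})\in A$. Let $z_\alpha\in A$ be the limit of any convergent subsequence of $\langle x(N_{\alpha,n}):n\in\omega\rangle$.

Given $\cW$, use (E2) to find a countable $w\in N$ with $\cW\subseteq w[G]$. For all large $\alpha$, the set $w$ is an \emph{element} of $T_\alpha$. For such $\alpha$ and all large $n$ we have $w\in N_{\alpha,n}$, and so $\cW\subseteq N_{\alpha,n}[G]$. Thus
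\[
x(N_{\alpha,n})\in F(N_{\alpha,n},\cW)\subseteq F(N,\cW).
\]
The last set is closed, so it contains $z_\alpha$. This gives \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}(a)]
There are at most $\mu^{\aleph_0}\le\mu^+$ nice names for subsets of $\omega$. Take an adequate $N$ of size at most $\mu^+$ that contains all of them. Then $u\subseteq N[G]$, and for each $U\in u$ we have
\[
x(N)\in F(N,\{U\})\subseteq\cl\{x_n:n\in U\}.
\]
So $x(N)$ is the $u$-limit of the sequence. It belongs to $A$ by Lemma~\ref{induction}. Since $u$ was arbitrary, $A$ is the closure of $\{x_n:n\in\omega\}$.
\end{proof}

\section{The Splitting Number and Products}\label{s:split}

We now show that Lemma~\ref{key} restricts the value of $\mathfrak s$. We use the theorem of Lov\'asz \cite{Lo} on Kneser graphs: if $p\ge 2k\ge2$ and the $k$-element subsets of a $p$-element set are colored with fewer than $p-2k+2$ colors, then two disjoint subsets receive the same color.

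Let $\Omega_n$ be the set of functions from $\{0,1\}^n$ to $\{0,1\}$, and let $\Omega=\bigcup_n\Omega_n$. For $r\in2^\omega$ put
\[
b_r=\bigcup_{n\in\omega}\{f\in\Omega_n:f(r\res n)=1\}.
\]
We apply the terminology of Section~\ref{s:main} to the countable set $\Omega$ in place of $\omega$.

\begin{lemma}\label{kneser}
There is a free ultrafilter $u$ on $\Omega$ such that each $U\in u$ has a finite set $E\subseteq2^\omega$ with the following property. For every $m$ there are $n\ge m$ and $f,g\in U\cap\Omega_n$ such that $b_r$ contains exactly one of $f,g$ whenever $r\res m\notin\{e\res m:e\in E\}$.
\end{lemma}

\begin{proof}
Call $Y\subseteq\Omega$ \emph{small} if for each $t\ge1$ there are only finitely many $n$ such that two members of $Y\cap\Omega_n$ agree at no more than $t$ arguments. Suppose that $t$ small sets cover $\Omega$. For large $n$, choose $k\ge1$ with $2^n-2k\in\{t-1,t\}$. By Lov\'asz's theorem, one of these sets contains the characteristic functions of two disjoint $k$-element subsets of $\{0,1\}^n$. These functions agree at $2^n-2k\le t$ arguments. As this happens for all large $n$, we have a contradiction.

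So some ultrafilter $u$ contains no small set. It is free because finite sets are small.

Let $U\in u$. There is $t\ge1$ such that, for infinitely many $n$, some $f_n,g_n\in U\cap\Omega_n$ disagree everywhere outside a set $\{\sigma^n_i:i<t\}\subseteq\{0,1\}^n$. Passing to a subsequence, we may assume that for each $i<t$ the strings $\sigma^n_i$ converge to some $e_i\in2^\omega$. Let $E=\{e_i:i<t\}$. Given $m$, take $n\ge m$ in the subsequence with $\sigma^n_i\res m=e_i\res m$ for all $i<t$. Then $f_n,g_n$ are as required.
\end{proof}

\begin{lemma}\label{pairs}
Let $u$ be as in Lemma~\ref{kneser}. Let $\nu$ be an infinite cardinal with $\nu^+<\mathfrak s$ and $\nu^+\ne\mathfrak b$, and let $Z\subseteq2^\omega$ have size $\nu^+$. For every countable $\cW\subseteq u$ there are a countable $E\subseteq2^\omega$ and a family $\mathcal A\subseteq\Pi(\cW)$ of size at most $\nu$ such that, for each $r\in Z\setminus E$, the set $b_r$ separates two members of $\mathcal A$.
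\end{lemma}

\begin{proof}
Choose a decreasing sequence of sets $U_j\in u$ such that every member of $\cW$ contains one of them. Let $E_j$ be the finite set given by Lemma~\ref{kneser} for $U_j$, and let $E=\bigcup_jE_j$. For $r\in Z\setminus E$, let $\varphi_r(j)$ be the least $m$ with $r\res m\notin\{e\res m:e\in E_j\}$.

There is $\Psi\subseteq\omega^\omega$, of size at most $\nu$, with the following property:
\begin{itemize}
\item[($*$)] for each $r\in Z\setminus E$ and each infinite $L\subseteq\omega$, some $\psi\in\Psi$ satisfies $\varphi_r(j)\le\psi(j)$ for infinitely many $j\in L$.
\end{itemize}
Indeed, if $\mathfrak b>\nu^+$, take one function that eventually dominates every $\varphi_r$. If $\mathfrak b\le\nu$, take an unbounded family of increasing functions of size $\mathfrak b$. Such a family is unbounded on every infinite set.

For $\psi\in\Psi$ and $j\in\omega$, apply Lemma~\ref{kneser} to $U_j$ with $m=\max\{j,\psi(j)\}$ to obtain $f^\psi_j,g^\psi_j\in U_j$. If $\varphi_r(j)\le\psi(j)$, then $b_r$ contains exactly one of these two functions. Since $\nu^+<\mathfrak s$, there is an infinite $L\subseteq\omega$ that is split by none of the sets
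\[
\{j:\varphi_r(j)\le\psi(j)\},\qquad\{j:f^\psi_j\in b_r\}\qquad(r\in Z\setminus E,\ \psi\in\Psi).
\]
Let $\mathcal A$ consist of the sets $a_\psi=\{f^\psi_j:j\in L\}$ and $a'_\psi=\{g^\psi_j:j\in L\}$, for $\psi\in\Psi$. They are infinite because we took $m\ge j$, and they belong to $\Pi(\cW)$.

Given $r\in Z\setminus E$, take $\psi$ from ($*$). By the choice of $L$, we have $\varphi_r(j)\le\psi(j)$ for almost all $j\in L$, and the truth value of $f^\psi_j\in b_r$ is eventually constant on $L$. So $b_r$ separates $a_\psi$ and $a'_\psi$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}(b) and (c)]
Let $\nu\in\{\aleph_1,\aleph_2\}$. We claim that, in $V[G]$, either $\mathfrak s\le\nu^+$ or $\mathfrak b=\nu^+$. Suppose not, and fix $u$ and $Z$ as in Lemma~\ref{pairs}. By CH we have $\nu^{\aleph_0}=\nu$ in $V$. So there is a closed model $N$ of size $\nu$ with $\nu+1\subseteq N$ and $u,Z\in N[G]$.

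Pick $r\in Z\setminus N[G]$, and let $\cW\in N[G]$ be given by Lemma~\ref{key} for $b_r$. By elementarity, Lemma~\ref{pairs} for $\cW$ has witnesses $E,\mathcal A\in N[G]$. They have size at most $\nu$, so they are subsets of $N[G]$. Hence $r\notin E$, and $b_r$ separates two members of $\Pi(\cW)\cap N[G]$. This contradiction proves the claim.

Now suppose that $\mathfrak s>\aleph_2$. The claim for $\nu=\aleph_1$ gives $\mathfrak b=\aleph_2$. The claim for $\nu=\aleph_2$ then gives $\mathfrak s=\aleph_3$. This proves (b). Part (c) follows from (a), (b) and Corollary~\ref{stwo}.
\end{proof}

The only cardinal arithmetic used for (b) was CH. So over a model of CH, no poset with finally property K forces $\mathfrak p>\aleph_2$. In particular, a finite support iteration of $\sigma$-centered posets need not have finally property K.

\medskip
We turn to products. The argument is in the spirit of Bella and Gerlits \cite{BG}. Given $\omega_1$-sequences $s$ and $t$ in a compact space, call $t$ a \emph{block sequence} of $s$ if for each $\alpha<\omega_1$ there is $\beta<\omega_1$ with
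\[
t_\alpha\in\cl\{s_\xi:\alpha\le\xi<\beta\}.
\]
This relation is transitive. By regularity, if $s$ converges then so does each of its block sequences.

\begin{lemma}\label{block}
In a compact pseudoradial space, every $\omega_1$-sequence $s$ has a convergent block sequence.
\end{lemma}

\begin{proof}
Put $C_{\alpha,\beta}=\cl\{s_\xi:\alpha\le\xi<\beta\}$ and $C_\alpha=\bigcup_{\beta<\omega_1}C_{\alpha,\beta}$. The sets $C_\alpha$ are non-empty and decreasing. If all of them are closed, then a common point gives a constant block sequence.

Otherwise some $C_\gamma$ is not closed. Then a sequence $\langle v_\eta:\eta<\kappa\rangle$ in $C_\gamma$, with $\kappa$ regular, converges to a point outside $C_\gamma$. Each closed set $C_{\gamma,\beta}$ contains $v_\eta$ for only boundedly many $\eta$. These sets form an increasing $\omega_1$-chain with union $C_\gamma$, so $\kappa=\omega_1$.

For $\alpha\ge\gamma$ choose $\eta\ge\alpha$ with $v_\eta\notin C_{\gamma,\alpha}$, and put $t_\alpha=v_\eta$. Then $t_\alpha\in C_\alpha$. For $\alpha<\gamma$ put $t_\alpha=s_\alpha$. The sequence $t$ is as required.
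\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Let $X=\prod_{k\in\omega}X_k$ be weakly pseudoradial, with each $X_k$ compact and pseudoradial. A countable product of CSC spaces is CSC, so $X$ is CSC. Suppose that $A\subseteq X$ is radially closed but not closed. Lemma~\ref{lambda} applies inside $\overline A$, and $\mathfrak s\le\aleph_3$ gives $\lambda=\aleph_1$. So there are decreasing zero-sets $K_\alpha$ of $\overline A$, for $\alpha<\omega_1$, each meeting $A$, whose intersection $K$ misses $A$. Pick $s_\alpha\in K_\alpha\cap A$.

Projections commute with closures in compact spaces. Hence every block sequence of a projected sequence lifts to a block sequence of the original one. Using Lemma~\ref{block}, we can therefore choose sequences $s^0=s,s^1,s^2,\dots$ in $X$ such that $s^{k+1}$ is a block sequence of $s^k$ that converges in the $k$th coordinate.

Let $t_\alpha$ be a cluster point of $\langle s^k_\alpha:k\in\omega\rangle$. Countable sets are bounded in $\omega_1$, so $t$ is a block sequence of every $s^k$. Thus $t$ converges in every coordinate. Each $t_\alpha$ is in the closure of a countable subset of $A\cap K_\alpha$, so $t_\alpha\in A\cap K_\alpha$. The limit of $t$ is then in $A\cap K$, a contradiction.
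\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}(d)]
The product is CSC, so it is weakly pseudoradial by (a). By (b) we have $\mathfrak s\le\aleph_3$, and Theorem~\ref{product} applies.
\end{proof}

\section{A CSC Space That Is Not Weakly Pseudoradial}\label{s:example}

We first make $\mathfrak p$ large by ccc forcing, and then force with the Silver poset of the ground model. The second step adds no reals and keeps $\mathfrak s$ large. Goldstern, Kellner, Mej\'{\i}a and Shelah \cite{GKMS} used closed ground model posets in this way to control cardinal characteristics. Here the purpose is to create points that no $\omega$-sequence from an old countable set can reach. We exclude $\omega_1$-sequences by splitting them with ground model sets, which adapts the idea behind result (ii) of \cite{JS}.

Start with $L$, and let $\QQ\in L$ be the poset of Subsection~\ref{ss:silver}. Let $\PP\in L$ be the usual finite support iteration of $\sigma$-centered posets that forces MA($\sigma$-centered) and $\mathfrak c=\aleph_3$. Let $G\times H$ be $\PP\times\QQ$-generic over $L$. Put $W=L[G]$ and $y=\bigcup H$. Our model is $W[H]=L[H][G]$.

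\begin{lemma}\label{model}
\begin{enumerate}
\item $\PP$ has property K in $L[H]$. Hence $W[H]$ has the same cardinals as $L$.
\item Every $\omega$-sequence of elements of $W$ that lies in $W[H]$ belongs to $W$. However, $y\notin W$.
\item $W[H]$ satisfies $\mathfrak s=\mathfrak c=\aleph_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $L$, fix names for covers of the iterands by countably many centered pieces. For densely many $p\in\PP$ there is a function $n_p$ from the support of $p$ to $\omega$ such that each $p\res\alpha$ forces $p(\alpha)$ into the piece with index $n_p(\alpha)$. Two such conditions are compatible if their functions agree on the common domain. The $\Delta$-system lemma, applied in $L[H]$, now gives property K. For the cardinals, use Corollary~\ref{Ly}.

(2) The first assertion is Easton's lemma \cite[Lemma 15.19]{Je}, since $\PP$ is ccc and $\QQ$ is countably closed in $L$. The second holds because $H$ is generic over $W$, and densely many conditions disagree with any given member of $2^{\omega_1}\cap W$.

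(3) By (2), the models $W$ and $W[H]$ have the same reals. Since $|\QQ|=\aleph_2$, a family of at most $\aleph_2$ subsets of $\omega$ in $W[H]$ is included in a family of size $\aleph_2$ in $W$. The latter is not splitting, because $\mathfrak s=\aleph_3$ in $W$.
\end{proof}

Let $S=(2^{<\omega_1})^L$ and $B=\mathcal P(S)\cap L$. Then $|B|=\aleph_2$, so we may work in $2^B$ instead of $2^{\omega_2}$. A finite partial function $\sigma$ from $B$ to $2$ determines a basic clopen set $[\sigma]\subseteq2^B$. Call $\sigma$ \emph{consistent} if there is $s\in S$ such that, for all $b\in\dom\sigma$, we have $s\in b$ exactly when $\sigma(b)=1$. This notion is absolute.

In either of $W$ and $W[H]$, the characteristic functions of ultrafilters on $B$ are the points of $2^B$ all of whose finite restrictions are consistent. Let $Y$ be the set of these points in $W[H]$.

\begin{lemma}\label{Gamma}
There is a countable $\Gamma\subseteq2^B$ in $W$ whose closure in $W[H]$ is $\Gamma\cup Y$.
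\end{lemma}

\begin{proof}
This is a standard application of Martin's axiom. Work in $W$. Since $|B|\le\mathfrak c$, there is a countable dense $\Delta\subseteq2^B$. Consider the pairs $(a,F)$ where $a\subseteq\Delta$ is finite and $F$ is a finite set of inconsistent functions. Let $(a',F')\le(a,F)$ mean that $a\subseteq a'$, $F\subseteq F'$, and $a'\setminus a$ misses $[\sigma]$ for each $\sigma\in F$. This poset is $\sigma$-centered.

If $\tau$ is consistent, then the clopen set $[\tau]\setminus\bigcup_{\sigma\in F}[\sigma]$ contains the characteristic function of a principal ultrafilter. So it contains infinitely many points of $\Delta$. A filter meeting $\aleph_2$ suitable dense sets therefore gives $\Gamma\subseteq\Delta$ such that $\Gamma\cap[\sigma]$ is infinite if and only if $\sigma$ is consistent. This equivalence persists in $W[H]$, where it says that $Y$ is the set of accumulation points of $\Gamma$.
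\end{proof}

From now on work in $W[H]$. For $t\in S$ let $S_t=\{s\in S:t\subseteq s\}\in B$. Each $y\res\alpha$ belongs to $S$, so we can define
\[
K=\{z\in Y:z(S_{y\res\alpha})=1\text{ for all }\alpha<\omega_1\}.
\]
The sets $S_{y\res\alpha}$ are non-empty and decreasing, so $K\ne\emptyset$. If $z\in K$, then $y=\bigcup\{t\in S:z(S_t)=1\}$. Hence no point of $K$ belongs to $W$. In particular $K\cap\Gamma=\emptyset$.

\begin{lemma}\label{closed}
The set $(\Gamma\cup Y)\setminus K$ is radially closed in $2^B$.
\end{lemma}

\begin{proof}
Suppose not. Since $\Gamma\cup Y$ is closed, some sequence $\langle z_\xi:\xi<\kappa\rangle$ in $(\Gamma\cup Y)\setminus K$, with $\kappa$ regular, converges to a point $z\in K$. Passing to a cofinal subsequence, we may assume that it lies in $\Gamma$ or in $Y\setminus K$.

\begin{case1} The sequence lies in $\Gamma$. \end{case1}

If $\kappa=\omega$, then the sequence belongs to $W$ by Lemma~\ref{model}(2), and so does its coordinatewise limit $z$. If $\kappa>\omega$, then the sequence is constant on a cofinal set, so $z\in\Gamma$. Either way $z\in W$, which is impossible.

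\begin{case2} The sequence lies in $Y\setminus K$. \end{case2}

Let $\beta_\xi$ be the least $\beta<\omega_1$ with $z_\xi(S_{y\res\beta})=0$. Convergence to $z$ implies that, for each $\alpha<\omega_1$, we have $\beta_\xi>\alpha$ for all large $\xi$. It follows that $\kappa=\omega_1$ and that $\{\beta_\xi:\xi<\omega_1\}$ is unbounded in $\omega_1$. The limit points of this set form a club. Since $W[H]$ is a ccc extension of $L[H]$, this club contains a club $E\in L[H]$.

Take $q\in H$ and $T\in L$ from Lemma~\ref{fusion} for $E$. For $s\in S$, let $d(s)$ be the least $\eta\in\dom s\cap\dom q$ with $s(\eta)\ne q(\eta)$. If there is no such $\eta$, let $d(s)=\dom s$. The set
\[
b=\{s\in S:d(s)\in T\}
\]
is in $L$, so $b\in B$.

Suppose that $e<e'$ and $[e,e')\subseteq\dom q$. We claim that
\begin{equation}\label{exit}
d(s)\in[e,e')\quad\text{for every }s\in S_{y\res e}\setminus S_{y\res e'}.
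\end{equation}
Indeed, $s$ extends $y\res e$ and $q\subseteq y$, so $d(s)\ge e$. Since $s$ does not extend $y\res e'$, either $\dom s<e'$ or $s$ differs from $y$ somewhere on $[e,e')$. As $q$ and $y$ coincide on that interval, $d(s)<e'$ in both cases.

Now let $e_0<e_1<e_2$ be any of the triples provided by Lemma~\ref{fusion}. By \eqref{exit},
\[
S_{y\res e_0}\setminus S_{y\res e_1}\subseteq b
\qquad\text{and}\qquad
(S_{y\res e_1}\setminus S_{y\res e_2})\cap b=\emptyset .
\]
By the choice of $E$ there are $\xi,\xi'$ with $e_0<\beta_\xi<e_1<\beta_{\xi'}<e_2$. The ultrafilter given by $z_\xi$ contains the first of the two differences, and the one given by $z_{\xi'}$ contains the second. So $z_\xi(b)=1$ and $z_{\xi'}(b)=0$.

Since $e_0$ can be arbitrarily large, each of the values $0$ and $1$ is taken by $z_\xi(b)$ for uncountably many $\xi$. So the sequence does not converge in the coordinate $b$, a contradiction.
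\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The model $L[H]$ satisfies GCH+$\square$ by Corollary~\ref{Ly}, and $\PP$ has property K there by Lemma~\ref{model}. Let $G$ be any $\PP$-generic filter over $L[H]$. Then $G\times H$ is generic over $L$, so the preceding lemmas apply. In $L[H][G]$ we have $\mathfrak s=\mathfrak c=\aleph_3$, and therefore $2^B\cong2^{\omega_2}$ is CSC. By Lemma~\ref{Gamma}, the non-empty set $K$ lies in the closure of the countable set $\Gamma$. By Lemma~\ref{closed}, it misses the radial closure of $\Gamma$. Hence $2^{\omega_2}$ is not weakly pseudoradial.
\end{proof}

\end{document}
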